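# The Spatial Spectrum of Ergodic Fractal Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectrum of the translation action of an ergodic CP distribution. We show that the large Fourier coefficients of such a distribution occur only near short sums of rescaled eigenfrequencies, drawn from a finite set. We prove that all but countably many dilates of a typical measure, and of each of its smooth images, are carried by absolutely normal numbers. No spectral, arithmetic or mixing hypothesis is needed. We also find a necessary and sufficient condition for the spatial ergodic theorem to hold with all nilsequence weights simultaneously.

## 1 Introduction

Ergodic CP Distributions (ECPD) are Furstenberg's model [F] for measures whose statistics do not change under magnification. They describe self-similar measures, many random fractals, and the limits and slices obtained from them (see [H1]). The definition concerns magnification only. Dym [D] showed that it also forces regularity under translation: the translation action is conservative, and it satisfies a pointwise ergodic theorem.

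Dym's argument comes from Host's proof [Ho] that typical points of a $\times p$ ergodic measure of positive entropy are normal in every base coprime to $p$. It is therefore natural to ask what the translation action says about equidistribution for a general ECPD. In this paper we answer this question through the spectrum of the action.

The main general result on normality is the criterion of Hochman and Shmerkin [HS]. It uses the spectrum of the *magnification* dynamics, and gives no information in a base which resonates with that dynamics, such as base $3$ for the Cantor measure. Resonant bases have been treated for self-similar measures, in particular by Dayan, Ganguly and Weiss [DGW] (see also [M]). For uniformly non-concentrated measures, $L^2$ flattening gives Fourier decay outside a sparse set of frequencies [BKS]. This controls the dimension of the set of exceptional dilates. We show that for every non-flat ECPD this set is countable. The result is an analogue, for normality, of Wu's theorem [W] that a planar ECPD has countably many exceptional projections. The methods are unrelated.

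Our second application is a Wiener–Wintner form of Dym's theorem. For probability preserving systems, such theorems are due to Lesigne [L] for polynomial phases and to Host and Kra [HK] for nilsequences. The translation action is only non-singular, and non-singular systems can have uncountably many eigenvalues [HMP]. We will see that the theorem can fail, and determine exactly when it does. Related ergodic theorems along missing-digit sets of integers appear in [BFLMR, BIK].

We fix terminology in Subsection 1.1, recall the definitions in Subsection 1.2, and state the results in Subsection 1.3.

**List of Notation**

| Symbol | Meaning |
|---|---|
| $Q,\ \sigma$ | An ECPD, and the shift. |
| $\mathcal A_n,\ \mathbb J$ | The past up to time $-n$, and the tail $\sigma$-algebra. |
| $\gamma,\ I,\ \Sigma$ | Mean square Fourier transform, intensity, spatial spectrum. |
| $\nu,\ \nu(k)$ | The extended measure, and $\nu[k,k+1)$. |
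| $T_k,\ T$ | Translation maps, and the induced translation map. |
| $A_N,\ E_n$ | $\nu$-averages over $[0,N)$ and over the interval $B_n$. |

### 1.1 Terminology

1. We write $e(t)=e^{2\pi it}$ and $\hat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$.
2. An integer $p\ge2$ is fixed. $\mathcal C_j$ is the partition of $[0,1)^d$ into $p$-adic cubes of side $p^{-j}$, taken to be trivial for $j\le0$. The measure $\mu^{x,j}$ is obtained by conditioning $\mu$ on the cube of $\mathcal C_j$ containing $x$ and rescaling that cube to $[0,1)^d$.
3. A measure on $\mathbb R$ is *pointwise $b$-normal* if $(b^nx)$ equidistributes modulo $1$ for almost every $x$.
4. A *basic $s$-step nilsequence* is a sequence $F(g^kz)$. Here $G$ is a connected, simply connected nilpotent Lie group of step at most $s$, $\Gamma<G$ is a lattice, $g\in G$, $z\in G/\Gamma$, and $F\in C(G/\Gamma)$. A *nilsequence* is a uniform limit of basic ones. Examples are the sequences $e(q(k))$ with $q$ a real polynomial.

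### 1.2 ECPD and their translation maps

An **ECPD** on $\mathbb R^d$ is the law $Q$ of a stationary ergodic process $(\mu_n,i_n)_{n\in\mathbb Z}$ of the following kind. Each $\mu_n$ is a probability measure on $[0,1)^d$, and $i_n\in\{0,\dots,p-1\}^d$. Given the process up to time $n$, the index $i_{n+1}$ selects a cube of $\mathcal C_1$ with probability equal to its $\mu_n$-mass. The measure $\mu_{n+1}$ is $\mu_n$ conditioned on this cube and rescaled. We also write $Q$ for the law of $\mu_0$.

We call $Q$ **non-flat** if almost every $\mu$ gives zero mass to every affine hyperplane. For $d=1$ this is the same as being non-deterministic in the sense of [D]. Indeed, in the non-deterministic case the ergodic theorem shows that the mass of the $n$-th cube around a typical point decays exponentially.

Suppose $d=1$. The non-positive indices determine intervals $[0,1)=B_0\subset B_1\subset\cdots$ of lengths $p^n$, where $B_n$ is part number $i_{-n}$ of $B_{n+1}$. They almost surely exhaust $\mathbb R$. There is a unique Radon measure $\nu$ with $\nu[0,1)=1$ whose restriction to each $B_n$, normalized and rescaled, is $\mu_{-n}$.

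Let $\Omega$ be the space of pairs $\omega=(\nu,(i_n)_{n\le0})$, and put $\nu(k)=\nu[k,k+1)$. If $\nu(k)>0$, the point $T_k\omega$ is obtained by moving the origin to $k$, keeping the $p$-adic grid, and renormalizing. See [D, Section 2] for these constructions.

### 1.3 Results

Define
$$\gamma(\xi)=\int|\hat\mu(\xi)|^2\,dQ(\mu),\qquad I(\theta)=\lim_{n\to\infty}\gamma(p^n\theta),\qquad \Sigma=\{\theta:\ I(\theta)>0\}.$$
We will see that the limit exists, and is the squared norm of an eigenfunction of translation with frequency $\theta$. We call $\Sigma$ the **spatial spectrum**.

**Theorem 1.1.** *Let $Q$ be a non-flat ECPD on $\mathbb R^d$ and let $\varepsilon>0$. There are a finite set $\Theta\subset\Sigma$ and an integer $r$ with the following properties.*

1. *If $\gamma(\xi)\ge\varepsilon$, then $\xi$ is within distance $r$ of a sum of at most $r$ vectors $p^n\theta$, with $n\ge0$ and $\theta\in\Theta$.*
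2. *If $I(\xi)\ge\varepsilon$, then $\xi$ is a sum of at most $r$ vectors $p^n\theta$, with $n\in\mathbb Z$ and $\theta\in\Theta$.*

*In particular $\Sigma$ is countable, and $\gamma$ vanishes at infinity if and only if $\Sigma=\{0\}$.*

This behaviour is familiar for Cantor measures and Bernoulli convolutions, from the work of Erdős and Salem (see [S]) and of Senge and Straus [SS]. There the Fourier transform is an explicit infinite product. Theorem 1.1 shows that stationarity alone is enough.

**Theorem 1.2.** *Let $Q$ be a non-flat ECPD on $\mathbb R^d$. For $Q$ almost every $\mu$ the following holds. Let $\Psi$ be a $C^1$ map from a neighbourhood of $[0,1]^d$ to $\mathbb R^d$, with invertible derivative. Then there is a countable set $E\subset\mathbb R$ such that for every $\theta\notin E$ and $t\in\mathbb R^d$, and for $\mu$ almost every $x$, the point*
$$\theta\Psi(x)+t \pmod{\mathbb Z^d}$$
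*equidistributes for Lebesgue measure under every ergodic endomorphism of $\mathbb T^d$ which is diagonalizable over $\mathbb C$. For $d=1$, this point is normal in every integer base.*

In base $p$ the exceptions are described exactly by the spatial spectrum.

**Theorem 1.3.** *Let $Q$ be a non-deterministic ECPD on $\mathbb R$. For $Q$ almost every $\mu$ and every $\theta\neq0$, the following are equivalent.*

1. *For every $t$, the image of $\mu$ under $x\mapsto\theta x+t$ is pointwise $p$-normal.*
2. *No non-zero integer multiple of $\theta$ lies in $\Sigma$.*

We turn to ergodic theorems, with $d=1$. Put
$$\rho(Q)=\inf\Big\{r:\ Q\Big(\max_{p^n\le\xi\le p^{n+1}}|\hat\mu(\xi)|>r\Big)\to0\text{ as }n\to\infty\Big\}.$$

**Theorem 1.4.** *Let $Q$ be a non-deterministic ECPD on $\mathbb R$.*

1. *If $\rho(Q)<1$ and $f\in L^1(\Omega,Q)$, then for almost every $\omega$ the averages*
$$\frac1{\nu[0,N)}\sum_{k=0}^{N-1}\nu(k)\,f(T_k\omega)\,\psi(k)\tag{1.1}$$
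*converge for every nilsequence $\psi$.*
2. *If $\rho(Q)=1$, then for almost every $\omega$ there is a $\theta$ such that (1.1) diverges for $f=1$ and $\psi(k)=e(k\theta)$.*

*The first case holds whenever the translation action is ergodic, and whenever the variance of $\mu$ is essentially bounded away from zero. The second case does occur.*

The spectral theorem now gives a mean ergodic theorem whose null set does not depend on the system being averaged.

**Corollary 1.5.** *If $\rho(Q)<1$, then for almost every $\nu$ the operators $\nu[0,N)^{-1}\sum_{0\le k<N}\nu(k)U^{q(k)}$ converge strongly, for every unitary operator $U$ and every integer polynomial $q$. If $\rho(Q)=1$, this fails for almost every $\nu$.*

**Borrowed ideas.** Replacing an orbit average by an average of conditional expectations is the first step in [HS, H2]. Our use of separability to count eigenvalues is modelled on Jamison's argument for unimodular point spectra (see [RR]). The commutator computation in Section 4 follows Parry [P], and the lowering of the step is in the spirit of the nilcharacter calculus of [GTZ].

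**Outline of the Paper.** Section 2 constructs the eigenfunctions and proves Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 3, and Theorem 1.4 in Section 4. Two technical lemmas are proved in the Appendix.

## 2 The Spatial Spectrum

### 2.1 Eigenfunctions

For $n\ge0$, let $\mathcal A_n$ be generated by $(\mu_k,i_k)_{k\le-n}$, and let $\mathbb J=\bigcap_n\mathcal A_n$. For $d=1$, $\mathbb J$ is the translation invariant $\sigma$-algebra of $\Omega$. This is because $\mathcal A_n$ consists of the sets invariant under translations within $B_n$ [D, Sections 2.1 and 3.2].

Put $x_n=\sum_{k\ge1}i_{n+k}p^{-k}$ and $X_n=p^nx_{-n}$. Given $\mathcal A_n$, the point $x_{-n}$ has law $\mu_{-n}$. Define
$$\Pi_n^\theta F=e(-\theta\cdot X_n)\,\mathbb E\big(Fe(\theta\cdot X_n)\mid\mathcal A_n\big).$$
This is the orthogonal projection of $L^2(Q)$ onto $e(-\theta\cdot X_n)L^2(\mathcal A_n)$. These subspaces decrease with $n$, since $X_{n+1}-X_n=p^ni_{-n}$ is $\mathcal A_n$-measurable. Therefore
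$$\phi_n(\theta):=\Pi_n^\theta1=\int e\big(\theta\cdot(p^nv-X_n)\big)\,d\mu_{-n}(v)$$
converges in $L^2$ to a function $c_\theta$ which belongs to all of them. Since $|\phi_n(\theta)|=|\hat\mu_{-n}(p^n\theta)|$, stationarity gives
$$\|\phi_n(\theta)\|_2^2=\gamma(p^n\theta),\qquad \|c_\theta\|_2^2=I(\theta).$$
Moving the marked point by $y$ inside a large cube adds $y$ to $X_n$ for all large $n$. So $c_\theta$ is an eigenfunction of translation. We also record that
$$|\phi_n(\theta)|\le\mathbb E\big(|\phi_L(\theta)|\mid\mathcal A_n\big)\qquad(n\ge L).\tag{2.1}$$

The next lemma takes the place of an infinite product formula.

**Lemma 2.1.** *For $\theta,\delta\in\mathbb R^d$ and $n\ge L\ge 0$,*
$$\|\phi_n(\theta+\delta)-c_\theta\phi_n(\delta)\|_2\le\|\phi_L(\theta)-c_\theta\|_2+2\pi\sqrt d\,p^L|\delta|.$$

*Proof.* We have $\phi_n(\theta+\delta)=\Pi_n^{\theta+\delta}\phi_L(\theta+\delta)$. Since $c_\theta e(\theta\cdot X_n)$ is $\mathcal A_n$-measurable, we also have $c_\theta\phi_n(\delta)=\Pi_n^{\theta+\delta}c_\theta$. The left side is thus at most $\|\phi_L(\theta+\delta)-c_\theta\|_2$. Finally, $\phi_L$ is $2\pi\sqrt d\,p^L$-Lipschitz in $\theta$. ∎

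### 2.2 Proof of Theorem 1.1

The idea is to remove the leading term of a frequency and show that $\gamma$ increases by a definite amount.

Let $R=\{1\le|\theta|\le p\}$ and
$$K=\mathbb E\big(\max_{\theta\in R}|\hat\mu_0(\theta)|\ \big|\ \mathbb J\big).$$
If $|\hat\mu(\theta)|=1$ for some $\theta\ne0$, then $\mu$ is carried by countably many hyperplanes. Hence $K<1$ almost surely. By (2.1), $|c_\theta|\le K$ for $\theta\in R$. Choose $s\in(0,1)$ with $Q(K^2>1-s)\le\varepsilon/4$, and put $\Delta=s\varepsilon/8$.

By Lemma 2.1, each $\theta\in R$ has a neighbourhood $U_\theta$ and an integer $L_\theta$ such that
$$\Big|\gamma(p^n\eta)-\|c_\theta\phi_n(\eta-\theta)\|_2^2\Big|\le\Delta\qquad(\eta\in U_\theta,\ n\ge L_\theta).$$
Suppose that also $\gamma(p^n\eta)\ge\varepsilon$. Then $c_\theta\ne0$, so $\theta\in\Sigma$. The function $W=|\phi_n(\eta-\theta)|^2\le1$ has mean at least $\varepsilon/2$, and so
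$$\gamma(p^n\eta)-\Delta\le\mathbb E(K^2W)\le\mathbb EW-s(\mathbb EW-\varepsilon/4)\le\mathbb EW-2\Delta .$$
In other words,
$$\gamma(p^n\eta-p^n\theta)\ge\gamma(p^n\eta)+\Delta.\tag{2.2}$$

Cover $R$ by finitely many sets $U_\theta$, and let $\Theta$ consist of those centres which lie in $\Sigma$. Every sufficiently large $\xi$ has the form $p^n\eta$, with $\eta\in R$ and $n$ larger than all the corresponding $L_\theta$. If $\gamma(\xi)\ge\varepsilon$, then by (2.2) we can subtract a vector $p^n\theta$, $\theta\in\Theta$, and increase $\gamma$ by $\Delta$. Since $\gamma\le1$, we reach a bounded vector after at most $1/\Delta$ steps. This proves (1).

For (2), let $n\to\infty$ in (2.2) and use $I(p\xi)=I(\xi)$. We find that whenever $\xi\ne0$ and $I(\xi)\ge\varepsilon$, we have $I(\xi-p^n\theta)\ge I(\xi)+\Delta$ for some $n\in\mathbb Z$ and $\theta\in\Theta$. This process can stop only at $0$. ∎

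### 2.3 The constant $\rho$

Let $d=1$ and $R_0=[p^{-2},p^{-1}]$. By (2.1),
$$M_n=\max_{\theta\in R_0}|\hat\mu_{-n}(p^n\theta)|$$
is a bounded reverse submartingale. It therefore converges almost surely, to a $\mathbb J$-measurable limit $M$. By stationarity $\rho:=\rho(Q)=\|M\|_\infty$. For $j\in\mathbb Z$ we have
$$M^{(j)}:=M\circ\sigma^{-j}=\lim_n\max_{\theta\in p^{-j}R_0}|\hat\mu_{-n}(p^n\theta)|.\tag{2.3}$$
Thus, almost surely,
$$\limsup_n|\hat\mu_{-n}(p^n\theta)|\le\rho\quad\text{for every }\theta\ne0.\tag{2.4}$$

For $|u|\le\frac12$ we have $\cos2\pi u\le1-8u^2$. It follows that $|\hat\mu(\theta)|^2\le1-16\theta^2\operatorname{Var}\mu$ on $R_0$, and hence
$$M\le\mathbb E(M_0\mid\mathbb J)\le1-8p^{-4}\,\mathbb E(\operatorname{Var}\mu_0\mid\mathbb J).$$
So $M<1$ almost surely. Moreover $\rho<1$ if $\mathbb J$ is trivial or if $\operatorname{Var}\mu_0$ is bounded away from zero, as claimed in Theorem 1.4.

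### 2.4 Examples

**The Cantor measure.** Let $p=3$ and let every $\mu_n$ be the standard Cantor measure. Then
$$I(\theta)=\prod_{j\in\mathbb Z}\cos^2(2\pi3^j\theta),\qquad \Sigma=\tfrac12\mathbb Z[\tfrac13].$$
By Theorem 1.3 the exceptional dilations in base $3$ are exactly the rational ones, in agreement with [DGW]. So "countable" cannot be replaced by "finite" in Theorem 1.2.

**An ECPD with $\rho=1$.** Let $(\epsilon_n)_{n\in\mathbb Z}$ be independent fair bits. Let $\mu_n$ be the law, given these bits, of $\sum_{j\ge1}\epsilon_{n+j}a_{n+j}3^{-j}$, where the $a_j$ are independent and uniform in $\{0,2\}$. With $i_n=\epsilon_na_n$ this is a non-deterministic ECPD. Here $\hat\mu_{-n}(3^n)=\hat\mu_0(1)$ for all $n\ge0$, and $|\hat\mu_0(1)|$ has essential supremum $1$. By (2.4), $\rho=1$.

## 3 Equidistribution

### 3.1 Sequences of exponential growth

Given $\mu_0$, the point $x_0$ has law $\mu_0$, and $\mu_j=\mu_0^{x_0,j}$. By the classical Wiener–Wintner theorem, applied to the shift, $Q$ almost every $\mu$ is **typical** in the following sense. For $\mu$ almost every $x$, the averages
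$$\frac1N\sum_{j\le N}F(\mu^{x,j})e(j\alpha)$$
converge for every continuous function $F$ on the probability measures on $[0,1]^d$ and every $\alpha\in\mathbb R$, and for $\alpha=0$ the limit is $\int F\,dQ$.

Fix a typical $\mu$ and a map $\Psi$ as in Theorem 1.2. Fix also a sequence
$$\zeta_n=\beta^n(v(n)+o(1))\in\mathbb R^d,\tag{3.1}$$
where $\beta>1$ and $v$ is Bohr almost periodic with $\inf_n|v(n)|>0$. Put $q_n=\zeta_n\cdot\Psi$, $\ell=\log_p\beta$ and $j_n=\lfloor n\ell\rfloor$. For some $C$, the vectors $\eta_n(x)=p^{-j_n}\nabla q_n(x)$ satisfy $C^{-1}\le|\eta_n(x)|\le C$ for all large $n$.

We repeat the construction of Subsection 2.1 inside the single measure $\mu$. For a uniformly bounded sequence of functions $a=(a_n)$ and $L\ge0$, define
$$(P_L^\theta a)_n=e(-\theta q_n)\,\mathbb E_\mu\big(a_ne(\theta q_n)\mid\mathcal C_{j_n-L}\big).$$
Since $D\Psi$ is uniformly continuous, for fixed $\theta$ and $L$ we have, uniformly in $x$,
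$$|(P_L^\theta1)_n(x)|=\big|\widehat{\mu^{x,j_n-L}}\big(\theta p^L\eta_n(x)\big)\big|+o(1).\tag{3.2}$$

The following lemma is proved in the Appendix.

**Lemma 3.1.** *For $\mu$ almost every $x$, the limit $\lim_N\frac1N\sum_{n\le N}|(P_L^\theta1)_n(x)|^2$ exists for all $\theta$ and $L$.*

Let $V_L(\theta)$ be the $\mu$-integral of this limit. It decreases with $L$, and we put $V(\theta)=\lim_LV_L(\theta)$.

**Lemma 3.2.** *If $V(\theta)=0$, then for every real sequence $(t_n)$,*
$$\frac1N\sum_{n\le N}e(\theta q_n(x)+t_n)\to0\quad\text{for }\mu\text{ almost every }x.$$

*Proof.* Fix $L$ and put $Y_n=e(\theta q_n)-\mathbb E_\mu(e(\theta q_n)\mid\mathcal C_{j_n-L})$. For $m>n$, the function $Y_n$ is within $O(\beta^{n-m})$ of a $\mathcal C_{j_m-L}$-measurable function, and $Y_m$ is orthogonal to such functions. Hence $\frac1N\sum_{n\le N} e(t_n)Y_n$ has second moment $O(1/N)$. It tends to zero almost everywhere along the squares, and so along all $N$, because the terms are bounded.

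It follows that $\limsup_N|\frac1N\sum e(\theta q_n+t_n)|^2$ is almost everywhere at most the limit in Lemma 3.1. Its integral is therefore at most $V_L(\theta)$, for every $L$. ∎

**Proposition 3.3.** *The set $\{\theta\in\mathbb R:V(\theta)>0\}$ is countable.*

*Proof.* Define
$$\langle a,b\rangle=\lim_{N\to\mathcal U}\frac1N\sum_{n\le N}\int a_n\bar b_n\,d\mu$$
along a free ultrafilter $\mathcal U$, and let $\mathcal H$ be the resulting Hilbert space. For each $\theta$, the $P_L^\theta$ are decreasing orthogonal projections of $\mathcal H$. So $u^\theta=\lim_LP_L^\theta1$ exists and is fixed by all of them. By Lemma 3.1, $\|u^\theta\|^2=V(\theta)$.

The oscillation of $q_n$ on a cube of $\mathcal C_{j_n-L}$ is $O(p^L)$. Hence $\theta\mapsto P_L^\theta1$ is continuous for each $L$, and all the $u^\theta$ lie in one separable subspace.

Suppose that uncountably many $u^\theta$ are non-zero. An uncountable subset of a separable metric space has a non-isolated point. So there are $\theta$ with $u=u^\theta\ne0$, and non-zero $\delta_k\to0$, such that $u^{\theta+\delta_k}\to u$. Choose $L_k\to\infty$ with $1\le p^{L_k}|\delta_k|<p$, and put
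$$a^{(k)}=P_{L_k}^\theta1,\qquad b^{(k)}=P_{L_k}^{\delta_k}1.$$
As in Lemma 2.1, $P_{L_k}^{\theta+\delta_k}a^{(k)}=a^{(k)}b^{(k)}$. This projection fixes $u^{\theta+\delta_k}$, and both $u^{\theta+\delta_k}$ and $a^{(k)}$ tend to $u$. Therefore
$$\|a^{(k)}\|\to\|u\|,\qquad\|a^{(k)}b^{(k)}\|\to\|u\|.\tag{3.3}$$

On the other hand, the function $\kappa(\mu')=\max\{|\hat\mu'(\xi)|:C^{-1}\le|\xi|\le Cp\}$ is continuous, and is less than $1$ almost surely. Choose $s\in(0,1)$ with
$$(1+\ell)\,Q(\kappa\ge1-s)\le\|u\|^2/2.$$
Each integer equals $j_n$ for at most $1+1/\ell$ values of $n$, and $j_N\le\ell N$. Since $\mu$ is typical, for almost every $x$ the set of $n$ with $\kappa(\mu^{x,j_n-L_k})\ge1-s$ has upper density at most $\|u\|^2/2$. For the other $n$, (3.2) gives $|b_n^{(k)}(x)|\le1-s+o(1)$. Both $a^{(k)}$ and $b^{(k)}$ are bounded by $1$, so
$$\|a^{(k)}\|^2-\|a^{(k)}b^{(k)}\|^2\ge s\big(\|a^{(k)}\|^2-\|u\|^2/2\big).$$
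This contradicts (3.3). ∎

### 3.2 Proof of Theorem 1.2

Let $A$ be a non-singular integer matrix, diagonalizable over $\mathbb C$, with no root of unity as an eigenvalue. Let $k\in\mathbb Z^d\setminus\{0\}$, and write
$$\zeta_n=(A^T)^nk=\sum_i\lambda_i^nk_i,$$
where the $k_i$ are non-zero eigenvectors with distinct eigenvalues.

The $\lambda_i$ are the roots of a monic integer polynomial, namely the minimal polynomial of $k$. By Kronecker's theorem, $\beta=\max|\lambda_i|>1$. Thus (3.1) holds with
$$v(n)=\sum_{|\lambda_i|=\beta}(\lambda_i/\beta)^nk_i,$$
and $|v(n)|$ is bounded below because the $k_i$ are linearly independent.

Let $E$ be the union of the sets $\{V>0\}$ over the countably many pairs $(A,k)$. It is countable by Proposition 3.3. Lemma 3.2, with $t_n=\zeta_n\cdot t$, and Weyl's criterion complete the proof. ∎

### 3.3 Proof of Theorem 1.3

For $\Psi(x)=x$ and $\zeta_n=kp^n$, (3.2) gives $V_L(\theta)=\gamma(p^Lk\theta)$. So $V(\theta)=I(k\theta)$, and Lemma 3.2 shows that (2) implies (1).

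For the converse fix $\xi\in\Sigma$. By (2.1), the functions $g_n=|\hat\mu_{-n}(p^n\xi)|^2$ converge almost surely to $|c_\xi|^2$. Maker's ergodic theorem states that if $g_n\to g$ boundedly and almost surely, then $\frac1N\sum_{n\le N} g_n\circ\sigma^n\to\int g\,dQ$ almost surely. Hence for almost every $\mu$,
$$\frac1N\sum_{n\le N}|z_n|^2\to I(\xi)>0,\qquad z_n=\hat\mu(p^n\xi).$$
Since $\Sigma$ is countable, we may assume this for all $\xi\in\Sigma$ at once.

Suppose $\xi=k\theta\in\Sigma$ with $k\ne0$. Choose $\mathcal N$ to be the even or the odd positive integers, so that $\frac1N\sum_{n\in\mathcal N,\,n\le N}|z_n|^2$ does not tend to zero. Let $m$ be the Riesz product $\prod_{n\in\mathcal N}(1+\operatorname{Re}z_ne(p^nt))$. Then $\int e(p^nt)\,dm$ equals $\bar z_n/2$ for $n\in\mathcal N$, and vanishes for the other $n\geq 1$. Therefore
$$\iint\frac1N\sum_{n\le N}e\big(kp^n(\theta x+t/k)\big)\,d\mu(x)\,dm(t)=\frac1{2N}\sum_{n\in\mathcal N,\,n\le N}|z_n|^2 .$$
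If (1) held, the left side would tend to zero. ∎

## 4 Ergodic Theorems

In this section $d=1$. For a sequence $u$, write $A_N(u(k))=\nu[0,N)^{-1}\sum_{0\le k<N}\nu(k)u(k)$.

### 4.1 Non-singular transformations

Let $\tau(\omega)$ be the least $k\ge1$ with $\nu(k)>0$, and let $T\omega=T_{\tau(\omega)}\omega$. Dym [D, Section 4] proves that $T$ is invertible, conservative and non-singular. More precisely, for $P=Q$ and all bounded $F$,
$$\int\nu(\tau)F(T\omega)\,dP=\int F\,dP,\tag{4.1}$$
and almost surely
$$\nu[0,N)\to\infty,\qquad\nu(N)/\nu[0,N+1)\to0.\tag{4.2}$$

Ergodic decomposition preserves the Radon–Nikodym derivative [A, Chapter 2]. So almost every ergodic component $P_0$ of $Q$ under $T$ satisfies (4.1), (4.2) and (2.4). The events in Theorem 1.4 are analytic or co-analytic, hence universally measurable. It is therefore enough to prove the theorem on almost every component.

Fix $P_0$. An **extension** is an invertible non-singular system on a standard probability space which factors onto $(\Omega,P_0,T)$ and satisfies (4.1). We keep the letters $\Omega,\omega,P,T$ for extensions. When $\nu(k)>0$, $T_k\omega$ denotes the appropriate iterate of $T$. An ergodic measure is extreme among those satisfying (4.1). Hence the ergodic components of an extension of an ergodic system are again extensions of that system.

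Extensions are conservative by (4.2). Hurewicz's theorem then says that for $F\in L^1(P)$, the averages $A_N(F(T_k\omega))$ converge almost everywhere to the conditional expectation of $F$ on the invariant $\sigma$-algebra.

Define also
$$E_nF(\omega)=\frac1{\nu(B_n)}\sum_{k\in B_n}\nu(k)F(T_k\omega),\qquad D_n(\theta)=\frac1{\nu(B_n)}\sum_{k\in B_n}\nu(k)e(k\theta).$$
By (4.1), $T_k$ has derivative $\nu(k)$. So $E_n$ is the conditional expectation for the partition into the finite sets $\{T_k\omega:k\in B_n\}$. In particular $\int E_nF\,dP=\int F\,dP$, and if $P$ is ergodic then $E_nF\to\int F\,dP$ almost everywhere. Note that
$$\big||D_n(\theta)|-|\hat\mu_{-n}(p^n\theta)|\big|\le2\pi|\theta|.\tag{4.3}$$

We call $\theta\in\mathbb R$ an **eigenvalue** if there is a function $h$ with $|h|=1$ and $h(T_k\omega)=e(k\theta)h(\omega)$.

**Lemma 4.1.** *If $\rho<1$, every ergodic extension has only countably many eigenvalues.*

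*Proof.* If $h$ has eigenvalue $\theta\ne0$, then $E_nh=hD_n(\theta)$. By (2.4) and (4.3),
$$\Big|\int h\,dP\Big|\le\limsup_n\int|D_n(\theta)|\,dP\le\rho+2\pi|\theta|.$$
Suppose there were uncountably many eigenvalues. By separability of $\mathbb R\times L^2(P)$, we could find $\theta'\ne\theta''$ with $|\theta'-\theta''|$ and $\|h'-h''\|_2$ as small as we like. Then $h=h'\overline{h''}$ would violate the inequality. ∎

### 4.2 Joinings with nilsystems

In this subsection and the next we assume $\rho<1$.

Let $Z=G/\Gamma$ have step at most $s$. Let $\mathfrak g=\mathfrak g_1\supset\mathfrak g_2\supset\cdots$ be the lower central series of the Lie algebra, and $G_j=\exp\mathfrak g_j$. We use the following standard facts. There are countably many pairs $(G,\Gamma)$ up to isomorphism. The lattice defines a rational structure on $\mathfrak g$, for which each $\mathfrak g_j$ is rational, and rational subalgebras define subnilmanifolds.

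The torus $U_j=G_j/G_{j+1}(\Gamma\cap G_j)$ acts freely on $Z_j=G/G_{j+1}\Gamma$. This action commutes with $G$, and the quotient is $Z_{j-1}$. We regard a character $\chi$ of $U_j$ as a rational linear functional on $\mathfrak g_j$ which vanishes on $\mathfrak g_{j+1}$. A function on $Z_j$, or on $\Omega\times Z_j$, has **type** $\chi$ if the action of $\exp b$ multiplies it by $e(\chi(b))$ for every $b\in\mathfrak g_j$.

Call $a\in\mathfrak g$ **generic** if no non-zero rational functional on $\mathfrak g/\mathfrak g_2$ vanishes at $a$. Every basic $s$-step nilsequence can be written as $F(\exp(ka)z)$ with $a$ generic. To see this, move the base point to $\Gamma$ by conjugation, and pass to the smallest rational subalgebra containing the new $a$.

Fix an ergodic extension $(\Omega,P)$ and a bounded function $f$ on it. A **joining** with $(Z,a)$ is a probability measure $\lambda$ on $\Omega\times Z$, with marginal $P$, for which $(\omega,z)\mapsto(T\omega,\exp(\tau a)z)$ satisfies (4.1).

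Let $\chi\ne0$ be a character of $U_s$. We call a generic $a$ **resonant** if $\int f(\omega)F(z)\,d\lambda\ne0$ for some ergodic joining $\lambda$ with $(Z,a)$ and some continuous $F$ of type $\chi$. The next lemma is proved in the Appendix.

**Lemma 4.2.** *For $P$ almost every $\omega$, we have $A_N(f(T_k\omega)F(\exp(ka)z))\to0$ for all generic non-resonant $a$, all $z\in Z$ and all continuous $F$ of type $\chi$.*

For an ideal $\mathfrak k\subset\mathfrak g$, put $\mathfrak k^{(1)}=\mathfrak k$ and $\mathfrak k^{(j+1)}=[\mathfrak g,\mathfrak k^{(j)}]$.

**Lemma 4.3.** *The resonant elements are covered by countably many cosets $a_0+\mathfrak k$, where $\mathfrak k\supset\mathfrak g_2$ is a rational subspace and $\chi(\mathfrak k^{(s)})=0$.*

*Proof.* Let $a$ be resonant, with ergodic joining $\lambda$. Let $\lambda_j$ be the image of $\lambda$ on $\Omega\times Z_j$. Let $\bar\lambda_j$ be the $U_j$-invariant lift of $\lambda_{j-1}$, which is also a joining.

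Let $\Lambda_j$ be the set of characters $\chi'$ of $U_j$ for which $\bar\lambda_j$ has a non-zero bounded invariant function of type $\chi'$. Define the rational subspace
$$\mathfrak k_j=\{b\in\mathfrak g_j:\ \chi'(b)=0\text{ for all }\chi'\in\Lambda_j\}.$$

*Step 1: $\chi\in\Lambda_s$, and $\lambda_j$ is invariant under $\exp\mathfrak k_j$.* Let $\Phi$ be bounded and of type $\chi'\notin\Lambda_j$. Its ergodic averages converge $\bar\lambda_j$ almost everywhere to an invariant function of type $\chi'$, that is, to zero. Their moduli are functions on $\Omega\times Z_{j-1}$, so they also tend to zero $\lambda_j$ almost everywhere. Hence $\int\Phi\,d\lambda_j=0$. This gives $\chi\in\Lambda_s$.

Functions whose type lies in $\Lambda_j$ are fixed by $\exp\mathfrak k_j$, and functions of any other type have integral zero. The invariance follows by Fourier expansion along $U_j$.

*Step 2: $[\mathfrak g,\mathfrak k_{j-1}]\subset\mathfrak k_j$ for $j\ge2$.* Let $\chi'\in\Lambda_j$, with invariant function $H$. Since $\lambda_{j-1}$ is ergodic, we may assume $|H|=1$.

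Let $b\in\mathfrak k_{j-1}$ be rational and let $t\in\mathbb R$. By Step 1, $\exp(tb)$ preserves $\lambda_{j-1}$, and so it preserves $\bar\lambda_j$. Thus $H_t(\omega,z)=H(\omega,\exp(tb)z)$ is well defined. Modulo $G_{j+1}$,
$$\exp(tb)\exp(ka)=\exp(tk[b,a])\exp(ka)\exp(tb).$$
It follows that $H_t\bar H$ is an eigenfunction of $\lambda_{j-1}$ with eigenvalue $t\chi'([b,a])$. This holds for every $t$, so Lemma 4.1 gives $\chi'([b,a])=0$.

The functional $x\mapsto\chi'([b,x])$ is rational, and vanishes on $\mathfrak g_2$ and at $a$. Since $a$ is generic, it vanishes identically. Rational elements span $\mathfrak k_{j-1}$, and Step 2 follows.

Now take $\mathfrak k=\mathfrak k_1$. By Step 2, $\mathfrak k^{(s)}\subset\mathfrak k_s$, and so $\chi(\mathfrak k^{(s)})=0$. For each $\chi'\in\Lambda_1$, the number $\chi'(a)$ is an eigenvalue of $P$. Finitely many such $\chi'$, together with their values at $a$, determine the coset $a+\mathfrak k$. By Lemma 4.1 there are only countably many possibilities. ∎

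### 4.3 Proof of Theorem 1.4(1)

We prove the following statement by induction on $s$.

> $(W_s)$ For every ergodic extension and every bounded $f$ on it, for almost every $\omega$, the averages (1.1) converge for all basic $s$-step nilsequences.

This is enough. Uniform limits of nilsequences cause no difficulty, and a general $f\in L^1$ is handled by applying Hurewicz's theorem to $|f|1_{\{|f|>m\}}$ and letting $m\to\infty$.

The statement $(W_0)$ is Hurewicz's theorem. Assume $(W_{s-1})$. We may fix $Z$ and a character $\chi$ of $U_s$, and consider only generic $a$ and functions $F$ of type $\chi$. If $\chi=0$, then $F$ is a function on $Z_{s-1}$ and we are done. So let $\chi\ne0$.

By Lemmas 4.2 and 4.3, it remains to treat $a$ in one coset $a_0+\mathfrak k$. We may take $a_0$ to be resonant, and we fix an ergodic joining $\lambda$ with $(Z,a_0)$. By compactness, there are continuous functions $F_1,\dots,F_m$ of type $\chi$ with $\sum|F_i|^2=1$.

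Apply $(W_{s-1})$ to the extension $\lambda$ and the functions $f(\omega)F_i(z)$. For almost every $\omega$ we obtain a point $z_0$ such that
$$A_N\big(f(T_k\omega)F_i(\exp(ka_0)z_0)\psi(k)\big)$$
converges for every $i$ and every basic $(s-1)$-step nilsequence $\psi$. For any $a\in a_0+\mathfrak k$ and $z\in Z$,
$$F(\exp(ka)z)=\sum_iF_i(\exp(ka_0)z_0)\,\psi_i(k),\qquad \psi_i(k)=F(\exp(ka)z)\overline{F_i(\exp(ka_0)z_0)}.$$
So it suffices to show that each $\psi_i$ is a basic $(s-1)$-step nilsequence.

We may assume $z=z_0=\Gamma$. Indeed, conjugation changes $a$ and $a_0$ only modulo $\mathfrak g_2$, and translation preserves the type of a function. Then $(a,a_0)$ lies in the rational subalgebra
$$\mathfrak g'=\{(x,y)\in\mathfrak g\times\mathfrak g:\ x-y\in\mathfrak k\}.$$
The Jacobi identity gives $[\mathfrak g_i,\mathfrak k^{(j)}]\subset\mathfrak k^{(i+j)}$. Together with
$$[x,x']-[y,y']=[x-y,x']+[y,x'-y'],$$
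this shows by induction that every $(x,y)\in\mathfrak g'_j$ has $x,y\in\mathfrak g_j$ and $x-y\in\mathfrak k^{(j)}$. Since $\chi(\mathfrak k^{(s)})=0$, the function $F\otimes\bar F_i$ is invariant under $\exp\mathfrak g'_s$. Thus $\psi_i$ comes from the nilmanifold of $\mathfrak g'/\mathfrak g'_s$, which has step at most $s-1$. ∎

### 4.4 Proof of Theorem 1.4(2)

We now assume $\rho=1$, and $P$ denotes an ergodic component of $Q$.

**Lemma 4.4.** *For almost every $P$ there are arbitrarily small $\delta>0$ with the following property. There are eigenvalues $\theta_j\to0$, with eigenfunctions $h_j$, such that $\int h_j\,dP$ is real and tends to $1-\delta$. For almost every $\omega$, $|\arg h_j(\omega)|\ge\sqrt\delta$ infinitely often.*

*Proof.* The functions $M^{(j)}$ of (2.3) are $T$-invariant, and so they are constant on almost every component. We know that $M<1$ almost surely and $\|M\|_\infty=1$. Since $\sigma$ is ergodic, the sequence $(M^{(j)})_{j\ge0}$ almost surely has limit points $1-\delta$ with $\delta>0$ arbitrarily small.

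The continuous functions $\theta\mapsto\int|D_L(\theta)|\,dP$ decrease with $L$, because $|D_n(\theta)|\le E_n|D_L(\theta)|$ for $n\ge L$. Let $m(\theta)$ be their limit. By equicontinuity, $E_n|D_L(\theta)|\to\int|D_L(\theta)|\,dP$ uniformly for $\theta\in p^{-j}R_0$. With (4.3) this gives
$$\max_{\theta\in p^{-j}R_0}\int|D_L(\theta)|\,dP\ge M^{(j)}-2\pi p^{-j}\quad\text{for every }L.$$
By compactness, some $\theta_j\in p^{-j}R_0$ has $m(\theta_j)\ge M^{(j)}-2\pi p^{-j}$. By (4.3), also $m(\theta_j)\le M^{(j)}+2\pi p^{-j}$. Pass to a subsequence along which $m(\theta_j)\to1-\delta$.

As in Subsection 2.1, the functions $D_n(\theta_j)$ are the images of $1$ under decreasing orthogonal projections of $L^2(P)$. Their limit $c$ satisfies $c(T_k\omega)=e(-k\theta_j)c(\omega)$ and $\int c\,dP=\|c\|_2^2$. By ergodicity $|c|=m(\theta_j)$. So $h_j=\bar c/|c|$ has eigenvalue $\theta_j$ and integral $m(\theta_j)$.

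Finally, $\limsup_j|h_j-1|^2$ is $T$-invariant, because $\theta_j\to0$. It is therefore constant, and by Fatou's lemma it is at least $2\delta$. ∎

We need two more observations. First, if $h$ has eigenvalue $\theta$, then Hurewicz's theorem gives
$$A_N(e(k\theta))\to\overline{h(\omega)}\int h\,dP\quad\text{almost everywhere.}\tag{4.4}$$
Second, for a bounded function $F$ we have $|E_L(Fh)-hE_LF|\le2\pi p^L|\theta|\,\|F\|_\infty$, while $E_LF\to\int F\,dP$. So for fixed $F$,
$$\int Fh\,dP-\int F\,dP\int h\,dP\to0\quad\text{as the eigenvalue of }h\text{ tends to }0.\tag{4.5}$$

Choose numbers $\delta_l\le10^{-4}4^{-l}$, $l\ge1$, as in Lemma 4.4. Fix $\omega$ which satisfies the last assertion of that lemma for every $l$, and satisfies (4.4) for the countable group generated by all the eigenfunctions involved.

We select eigenfunctions $g_1,g_2,\dots$, with eigenvalues $\alpha_1,\alpha_2,\dots$, in consecutive blocks. Block $l$ has $\lceil\delta_l^{-1/2}\rceil$ terms. Each is one of the functions $h_j$ or $\bar h_j$ belonging to $\delta_l$, chosen so that
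$$0\le1-\int g_i\,dP\le2\delta_l,\qquad\arg g_i(\omega)\in[\sqrt{\delta_l},\pi].$$
At each step $|\alpha_i|$ can be taken as small as we wish. Put $J_i=\int g_1\cdots g_i\,dP$, with $J_0=1$. By (4.5) we can arrange that
$$\Big|J_i-J_{i-1}\int g_i\,dP\Big|\le2^{-i}/10.$$
After choosing $g_i$, use (4.4) to pick $N_i>N_{i-1}$ with
$$\Big|A_{N_i}\big(e(k(\alpha_1+\dots+\alpha_i))\big)-\overline{g_1\cdots g_i(\omega)}\,J_i\Big|<1/i.$$
Then take all later eigenvalues so small that $\sum_{j>i}|\alpha_j|<1/(iN_i)$.

Let $\theta=\sum_i\alpha_i$. By construction,
$$A_{N_i}(e(k\theta))-\overline{g_1\cdots g_i(\omega)}\,J_i\to0.$$
We have $\sum_i|J_i-J_{i-1}|\le\frac1{10}+\sum_l4\sqrt{\delta_l}<\frac12$, so $J_i$ has a non-zero limit. The arguments of the $g_i(\omega)$ lie in $(0,\pi]$ and have infinite sum, so the products $g_1\cdots g_i(\omega)$ do not converge. Hence $A_N(e(k\theta))$ diverges. ∎

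## Appendix: Proofs of Lemmas 3.1 and 4.2

**Proof of Lemma 3.1.** Fix $x$ as in the definition of a typical measure. We have $\eta_n(x)=p^{\{n\ell\}}D\Psi(x)^Tv(n)+o(1)$. By (3.2) and the Stone–Weierstrass theorem, it is enough to show that
$$\frac1N\sum_{n\le N}F(\mu^{x,j_n-L})\,g(\{n\ell\})\,e(n\alpha)$$
converges, for continuous $F$, $g\in C[0,1]$ and $\alpha\in\mathbb R$.

Collect the terms with $j_n=j$. The coefficient of $F(\mu^{x,j-L})$ is $w_j=e(j\alpha/\ell)W(j/\ell)$, where
$$W(y)=\sum_{n\in\mathbb Z}(1_{[0,1)}g)\big(\ell(n-y)\big)\,e\big(\alpha(n-y)\big).$$
The function $W$ is bounded, piecewise continuous and $1$-periodic. If $\ell$ is rational, the sequence $W(j/\ell)$ is periodic. Otherwise, by Weyl's theorem, it can be approximated in Cesàro mean by trigonometric polynomials in $j$. In both cases $(w_j)$ can be approximated in this way, and convergence follows from the choice of $x$. ∎

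**Proof of Lemma 4.2.** For $F$ of type $\chi$ and $a\in\mathfrak g$, put
$$S_L(\omega,z)=\frac1{\nu(B_L)}\sum_{k\in B_L}\nu(k)f(T_k\omega)F(\exp(ka)z),\qquad S_L^*(\omega)=\max_{z\in Z}|S_L(\omega,z)|.$$
Cut $[0,N)$ along the intervals $B_L+p^L\mathbb Z$. By (4.2), the two incomplete pieces have relative mass tending to zero. On a complete interval, the average is bounded by $S_L^*(T_k\omega)$ for any $k$ in that interval with $\nu(k)>0$. So Hurewicz's theorem gives, almost surely,
$$\limsup_N\max_z\big|A_N\big(f(T_k\omega)F(\exp(ka)z)\big)\big|\le\int S_L^*\,dP.$$
The function $S_L^*$ is continuous in $(a,F)$, uniformly in $\omega$. Hence one null set serves for all $a$, $F$ and $L$.

It remains to show that if $\inf_L\int S_L^*\,dP>0$ and $a$ is generic, then $a$ is resonant. Since $\chi\ne0$, we can rotate a maximizer by an element of $U_s$ so that $S_L$ becomes non-negative. Thus there is a measurable function $z_L$ with
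$$S_L(\omega,z_L(\omega))=S_L^*(\omega),\qquad z_L(T_k\omega)=\exp(ka)z_L(\omega)\quad(k\in B_L,\ \nu(k)>0).$$
To construct it, make a measurable choice at the leftmost point of each finite class, and extend by the second formula.

Let $\lambda^L$ be the law of $(\omega,z_L(\omega))$. Since $E_L$ preserves integrals, $\int fF\,d\lambda^L=\int S_L^*\,dP$. Let $\lambda$ be a weak-$*$ limit point of $(\lambda^L)$ in the dual of $L^1(P;C(Z))$. It is a probability measure with marginal $P$, and $\int fF\,d\lambda>0$.

The identity $z_L(T\omega)=\exp(\tau a)z_L(\omega)$ holds once $\tau\in B_L$, and so it holds almost surely for all large $L$. By dominated convergence, $\lambda$ satisfies (4.1) and is a joining. One of its ergodic components gives $fF$ a non-zero integral, so $a$ is resonant. ∎
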